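\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\large\bf
A short proof of the limit law for the mesoscopic\\
Cram\'er-von Mises statistic of Wigner matrices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
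\end{center}

\vspace{0.4cm}
\begin{center}
\begin{minipage}{0.8\textwidth}\footnotesize
Bao and He found the limiting distribution of the Cram\'er-von Mises statistic of an $N\times N$ Wigner matrix, smoothed on the scale $N^{-\alpha}$ with $0<\alpha<1/3$. We give a short proof of their theorem, under the same hypotheses and for both symmetry classes at once. The computation of four-point functions of the Green function is replaced by one approximate integration by parts for traces of Chebyshev polynomials. It needs only Taylor's formula with a second-order remainder.
\end{minipage}
\end{center}

\section{Introduction and main result}

\subsection{Background}
Consider an $N\times N$ random matrix $H$, either real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), whose entries $(H_{ij})_{i\le j}$ are independent and centered. We call $H$ a Wigner matrix if, for some constants $\sigma\geq 0$, $m_4$ and $C_p$,
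\begin{enumerate}
\item $\E|H_{ij}|^2=\frac1{4N}$ and $\E|H_{ij}|^4=\frac{m_4}{N^2}$ for $i\neq j$, and also $\E H_{ij}^2=0$ if $\beta=2$;
\item $\E H_{ii}^2=\frac{\sigma^2}{4N}$ for every $i$;
\item $\E|H_{ij}|^p\le C_pN^{-p/2}$ for all $i,j$ and every positive integer $p$.
\end{enumerate}
The entries need not be identically distributed. We abbreviate
\[
c_4:=m_4-\frac{4-\beta}{16},\qquad s:=\sigma^2+\beta-3,\qquad \kappa:=2-\beta .
\]
Let $F_N$ be the empirical distribution function of the eigenvalues $\lambda_1,\dots,\lambda_N$ of $H$. It converges to the semicircle law $F$, which has density $\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$. The Cram\'er-von Mises (CvM) statistic $\int(F_N-F)^2\dd F$ measures the error.

Bao and He \cite{BH} determined the limit law of a mesoscopically smoothed CvM statistic. Following the approach of Diaconis and Evans \cite{DE} to unitary matrices, they wrote it as a quadratic form in the traces of the Chebyshev polynomials $T_k(H)$. Any fixed number of these traces are asymptotically independent and Gaussian, by Johansson \cite{Joh} for invariant ensembles and by Bai and Yao \cite{BY} for Wigner matrices. The difficulty is to show that the degrees growing with $N$ contribute only a deterministic, divergent shift. In \cite[Sections 4 and 5]{BH} this is done by computing the four-point function of the Green function on four contours close to the spectrum. That computation uses repeated cumulant expansions, up to the fourth cumulant, together with the isotropic local law and the Helffer-Sj\"ostrand formula.

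We know of no other proof of this limit law. Related later work includes a limit law for the Wasserstein distance on the compact classical groups \cite{Bor}, and the convergence of the eigenvalue counting function in negative Sobolev spaces \cite{CL}, based on \cite{LS}. The last two papers concern the bulk of Wigner matrices with smooth entry distributions.

In this paper we prove the theorem of \cite{BH} without computing any correlation function of the Green function. From random matrix theory we take only the entrywise and averaged local semicircle law, with the rigidity it implies, and the central limit theorem for fixed degrees. All of these are also inputs to \cite{BH}.

\subsection{The mesoscopic statistic and main result}
For $\omega\in(0,1)$ put $r:=1-\omega$. For $t\in(-1,1)$, smooth the indicator of $[-1,t]$ with the Poisson kernel:
\[
\chi^t_\omega(\cos\theta):=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-r^2}{1-2r\cos(\theta-\varphi)+r^2}\,\one(\cos\varphi\le t)\dd\varphi .
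\]
Write $\bar x$ for the point of $[-1,1]$ nearest to $x\in\mathbb R$.

\begin{defn}[\cite{BH}]
The mesoscopic CvM statistic on the scale $\omega$ is
\[
\cA_{N,\omega}:=\int_{-1}^1\Big(\frac1N\sum_{i=1}^N\chi_\omega^t(\bar\lambda_i)-\int\chi^t_\omega\dd F\Big)^2\dd F(t).
\]
\end{defn}

Let $Z_1,Z_2,\dots$ be i.i.d.\ real $N(0,1)$ variables.

\begin{thm}[Bao and He \cite{BH}]\label{thm:main}
Fix $\alpha\in(0,\frac13)$ and take $\omega=N^{-\alpha}$. For a Wigner matrix $H$, as $N\to\infty$,
\begin{multline}\label{eq:main}
N^2\cA_{N,\omega}-\frac{\alpha\log N}{\beta\pi^2}-b_\beta\overset{d}{\longrightarrow}
\frac1{\beta\pi^2}\sum_{k=1}^\infty\bigg(\frac{Z_k^2-1}{k}-\frac{Z_kZ_{k+2}}{\sqrt{k(k+2)}}\bigg)\\
+\frac{\kappa}{\pi^2}\sum_{k=1}^\infty\bigg(\frac{(k+2)Z_{2k}}{4k^{3/2}(k+1)}-\frac{Z_{2k+2}}{4k\sqrt{k+1}}\bigg)+a_\beta,
\end{multline}
where
\begin{align}
\pi^2a_\beta:={}&\Big(\frac{3s}4+\frac1{2\beta}\Big)(Z_1^2-1)+4c_4(Z_2^2-1)
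-\frac1{\sqrt3}\Big(\frac{\sigma}{\sqrt{2\beta}}-\frac1\beta\Big)Z_1Z_3
-\frac{\sqrt{1+8\beta c_4}-1}{2\sqrt2\,\beta}Z_2Z_4\notag\\
&+\frac{(4\sigma^2-16c_4-6+\beta)\sqrt{\beta^{-1}+8c_4}-3\kappa}{8}Z_2
+\frac{2\sqrt2}{\sqrt\beta}\Big(c_4-\frac s{16}\Big)Z_4-\frac{2c_4}{\sqrt{3\beta}}Z_6,\label{eq:a}\\
\pi^2b_\beta:={}&\frac{1/2-\log2}{\beta}+\kappa\Big(\frac{\pi^2}{48}-\frac18\Big)
+\frac s{16}(2\sigma^2-\beta+12)+\frac{19-2\beta-3\sigma^2}{3}c_4+8c_4^2.\notag
\end{align}
\end{thm}

We keep the Chebyshev expansion of \cite{BH} and its division into low and high degrees, and we include their proofs. Our treatment of the high degrees rests on two observations.

First, little precision is needed. The variable $\tr T_k(H)$ fluctuates on the scale $\sqrt k$, and it is enough that it obey the Gaussian integration by parts formula up to an error of order \emph{one}. At this precision the mean, the diagonal variance and the third and fourth moments of the entries all go into the error.

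Second, the integration by parts can be done on the polynomials themselves. Derivatives of $\tr T_k(H)$ are sums of products of entries of the Chebyshev polynomials $U_a(H)$ of the second kind. For $1\le a\ll N^{1/3}$ these entries are at most $N^{-1/3}$, so the sums can be bounded term by term.

The use of Chebyshev traces in Stein's method is not new. See Lambert, Ledoux and Webb \cite{LLW} for $\beta$-ensembles, where the number of modes may grow, and also \cite{JS,GM}. Lemma \ref{lem:alg} below is a matrix form of the approximate eigenfunction relation used in those works. Integration by parts through Taylor's formula is the lowest order of the cumulant expansion of \cite{KKP}, and Wick-type moment recursions for Green functions appear in \cite{HK}. Our contribution is the estimate of Proposition \ref{pro:stein}, uniform in the degree, with its short proof.

\subsection{Organization}
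Section \ref{s:pre} states the quoted results and deduces a bound on $U_a(H)$. Section \ref{s:main} derives Theorem \ref{thm:main} from Proposition \ref{pro:stein}, which is proved in Section \ref{s:stein}. Section \ref{s:disc} comments on the scope of the method.

\subsection{Conventions}
We fix $\varepsilon>0$ with $\alpha<\frac13-3\varepsilon$, assume $N$ large, and set
\[
n:=\lfloor N^{1/3-3\varepsilon}\rfloor .
\]
Constants $C$, and those implicit in $O(\cdot)$, depend only on $\alpha$, $\varepsilon$ and the constants in the definition of $H$. An event holds \emph{with high probability} if, for each fixed $D$, its complement has probability at most $N^{-D}$ for all large $N$. We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\section{Preliminaries}\label{s:pre}

\subsection{The local semicircle law}
Let $G(z):=(H-z)^{-1}$ and $m(z):=\int(x-z)^{-1}\dd F(x)$. The following result goes back to \cite{EYY}. Under our hypotheses it is contained in \cite[Theorems 2.6, 2.8, 2.9 and Section 10]{BK}, applied to $2H$.

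\begin{thm}[Local law and rigidity]\label{thm:ll}
With high probability,
\begin{equation}\label{eq:rig}
\sup_x|F_N(x)-F(x)|\le N^{-1+\varepsilon},\qquad \|H\|\le1+N^{-2/3+\varepsilon},
\end{equation}
and, for all $i,j$ and all $z=E+\ii\eta$ with $|E|\le2$ and $N^{-3}\le|\eta|\le1$,
\begin{equation}\label{eq:ll}
|G_{ij}(z)-m(z)\delta_{ij}|\le N^\varepsilon\bigg(\sqrt{\frac{\im m(z)}{N\eta}}+\frac1{N|\eta|}\bigg),\qquad
|\tr G(z)-Nm(z)|\le\frac{N^\varepsilon}{|\eta|}.
\end{equation}
\end{thm}

As usual, the bounds are made simultaneous in $z$ by a union bound over a polynomially fine net, and extended to $\eta<0$ by taking adjoints.

\subsection{Chebyshev polynomials}
Let $T_k(\cos\theta)=\cos k\theta$ and $U_k(\cos\theta)=\sin((k+1)\theta)/\sin\theta$. The $U_k$ are orthonormal for $\mathrm dF$, and $U_0=1$, $U_1(x)=2x$. We use the standard identities (see e.g.\ \cite{MH})
\begin{gather}
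T_k'=kU_{k-1},\qquad 2T_k=U_k-U_{k-2},\qquad xU_{k-1}=T_k+U_{k-2},\qquad
U_aU_b=\sum_{c=0}^{a\wedge b}U_{a+b-2c},\label{eq:cheb}\\
\sum_{a\geq0}U_a(x)q^a=(1-2qx+q^2)^{-1}.\label{eq:gen}
\end{gather}
Applying the resolvent identity to \eqref{eq:gen} and comparing coefficients gives, for any matrices $H$ and $K$,
\begin{equation}\label{eq:diff}
U_a(K)-U_a(H)=2\sum_{b+c=a-1}U_b(H)(K-H)U_c(K).
\end{equation}
Define
\[
X_k:=\tr T_k(H)-N\int T_k\dd F .
\]
By \eqref{eq:cheb}, the integral vanishes for $k\geq3$.

\begin{thm}[{\cite[Corollary 6.1]{BY}}]\label{thm:by}
For fixed $M$, the vector $(X_k)_{1\le k\le M}$ converges in distribution to $(g_k)_{1\le k\le M}$, where $g_k:=\mu_k+\sqrt{v_k}\,Z_k$ and
\[
\mu_k:=\frac\kappa4\big(1+(-1)^k\big)+\frac s2\delta_{k2}+8c_4\delta_{k4},\qquad
v_k:=\frac k{2\beta}+\frac s4\delta_{k1}+8c_4\delta_{k2}.
\]
\end{thm}

\begin{rem}
The case $\sigma=0$ follows from the case $\sigma>0$ treated in \cite{BY}. Let $\Delta$ be diagonal and independent of $H$, with i.i.d.\ symmetric entries $\pm(4N)^{-1/2}$. Then $X_k(H+t\Delta)$ is a polynomial in $t$ of degree at most $k$. Its values at $t=1,\dots,k+1$ are tight, hence so are its coefficients, and one may let $t\downarrow0$ after $N\to\infty$.
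\end{rem}

The next lemma is the only place where the Green function is used.

\begin{lem}\label{lem:omega}
The following event holds with high probability:
\[
\Omega:=\big\{\,|U_a(H)_{ij}|\le N^{-1/3}\ \text{ and }\ |\tr U_a(H)|\le N^{1/3}\ \text{ for all $i,j$ and }1\le a\le2n\,\big\}.
\]
\end{lem}

\begin{proof}
Assume \eqref{eq:rig} and \eqref{eq:ll}. Then $\|H\|\le\cosh\frac1{2n}$. Moreover,
\begin{equation}\label{eq:Ubound}
|U_a(x)|\le(a+1)\ee^{a/(2n)}\qquad\text{for }|x|\le\cosh\tfrac1{2n}.
\end{equation}
Let $q=\ee^{-1/n-\ii\theta}$ and $z=(q+q^{-1})/2$. Since $1-2qx+q^2=2q(z-x)$, formula \eqref{eq:gen} gives $m(z)=-2q$ and $G(z)-m(z)=-2q\sum_{a\geq1}U_a(H)q^a$. This series converges absolutely and has norm $O(n^2)$, by \eqref{eq:Ubound}. Therefore
\[
U_a(H)=-\frac1{4\pi}\int_{-\pi}^\pi q^{-a-1}\big(G(z)-m(z)\big)\dd\theta,\qquad 1\le a\le 2n,
\]
and $|q^{-a-1}|\le\ee^3$. The angles with $|\sin\theta|<N^{-2}$ contribute a matrix of norm $O(N^{-1})$. For the other angles we apply \eqref{eq:ll}, noting that $|\im z|\geq|\sin\theta|/n$ and $|\im m(z)|\le2|\sin\theta|$. We get
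\[
|U_a(H)_{ij}|\le CN^\varepsilon\Big(\sqrt{\frac nN}+\frac{n\log N}N\Big)\le N^{-1/3},\qquad
|\tr U_a(H)|\le CN^\varepsilon n\log N\le N^{1/3}.\qedhere
\]
\end{proof}

By the product formula in \eqref{eq:cheb}, on $\Omega$ we have
\begin{equation}\label{eq:orth}
\tr U_a(H)U_b(H)=N\delta_{ab}+O(N^{2/3}),\qquad 0\le a,b\le n.
\end{equation}
We write $\E_\Omega[\,\cdot\,]:=\E[\,\cdot\,\one_\Omega]$.

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Put $Y_k:=\sqrt{2\beta/k}\,X_k$. The high degrees are controlled by the following approximate Gaussian integration by parts, proved in Section \ref{s:stein}.

\begin{pro}\label{pro:stein}
Let $4\le k\le n$, and let $P$ be a product of at most three of the variables $Y_4,\dots,Y_n$, repetitions allowed. Then, uniformly in $k$ and $P$,
\[
\E_\Omega Y_k^4=O(1)\qquad\text{and}\qquad
\E_\Omega[Y_kP]=\E_\Omega\Big[\frac{\partial P}{\partial Y_k}\Big]+O(k^{-1/2}),
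\]
where $\partial P/\partial Y_k$ is the formal derivative of the monomial $P$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the Chebyshev expansion.} This step is as in \cite{BH}. The Poisson kernel multiplies the $k$th Fourier coefficient by $r^{|k|}$, so for $0<\phi<\pi$,
\[
\chi_\omega^{\cos\phi}(x)=1-\frac\phi\pi-\frac2\pi\sum_{k\geq1}\frac{r^k}{k}\sin(k\phi)\,T_k(x).
\]
Under $t=\cos\phi$, the measure $\mathrm dF(t)$ becomes $\frac2\pi\sin^2\phi\dd\phi$, and
\[
\frac4\pi\int_0^\pi\sin(j\phi)\sin(k\phi)\sin^2\phi\dd\phi=\delta_{jk}-\tfrac12\one(|j-k|=2)+\tfrac12\one(j=k=1).
\]
With $\bar X_k:=\sum_iT_k(\bar\lambda_i)-N\int T_k\dd F$, it follows that
\begin{equation}\label{eq:exp}
\pi^2N^2\cA_{N,\omega}=r^2\bar X_1^2+\sum_{k\geq1}r^{2k}\Big(\frac{2\bar X_k^2}{k^2}-\frac{2r^2\bar X_k\bar X_{k+2}}{k(k+2)}\Big).
\end{equation}
We have $|\bar X_k|\le2N$, and $r^n\le\ee^{-n\omega}$ decays faster than any power of $N$. Hence the terms with $k>n-2$ contribute $o(1)$.

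Assume \eqref{eq:rig}. The total variation of $T_k$ on $[-1,1]$ is $2k$, so integration by parts gives $|\bar X_k|\le2kN^\varepsilon$. At most $2N^\varepsilon$ eigenvalues lie outside $[-1,1]$, so $T_k'=kU_{k-1}$ and \eqref{eq:Ubound} give $|X_k-\bar X_k|\le Ck^2N^{-2/3+2\varepsilon}$ for $k\le n$. Removing the bars from the remaining terms of \eqref{eq:exp} thus costs $O(n^2N^{-2/3+3\varepsilon})=o(1)$. Also,
\[
\sum_{k=1}^{n-2}\frac{r^{2k}}k=-\log(1-r^2)+o(1)=\alpha\log N-\log2+o(1).
\]
Consequently, with high probability,
\begin{equation}\label{eq:red}
\pi^2N^2\cA_{N,\omega}-\frac{\alpha\log N}\beta=-\frac{\log2}\beta+r^2X_1^2+\sum_{k=1}^{n-2}D_k+o(1),
\qquad
D_k:=\frac{r^{2k}}\beta\bigg(\frac{Y_k^2-1}k-\frac{r^2Y_kY_{k+2}}{\sqrt{k(k+2)}}\bigg).
\end{equation}

\smallskip
\emph{Step 2: the high degrees.} Let $4\le l\le k\le n-2$. If $k\le l+2$, the fourth moment bound in Proposition \ref{pro:stein} gives $\E_\Omega[D_kD_l]=O(l^{-2})$. If $k>l+2$, then $Q:=lD_l$ is a quadratic polynomial with bounded coefficients in which $Y_k$ does not occur. Applying the proposition to the monomials of $Y_kQ$ and $Y_{k+2}Q$ gives
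\[
\E_\Omega[(Y_k^2-1)Q]=O(k^{-1/2}),\qquad \E_\Omega[Y_kY_{k+2}Q]=O(k^{-1/2}).
\]
Thus $\E_\Omega[D_kD_l]=O(k^{-3/2}l^{-1})$. For every $M\geq3$ we conclude that
\begin{equation}\label{eq:tail}
\E_\Omega\Big(\sum_{M<k\le n-2}D_k\Big)^2\le C\sum_{l>M}\Big(\frac1{l^2}+\frac1l\sum_{k>l}\frac1{k^{3/2}}\Big)\le\frac{C}{\sqrt M}.
\end{equation}
Theorem \ref{thm:by} applies to the terms of \eqref{eq:red} with $k\le M$. Letting $N\to\infty$ and then $M\to\infty$ (see \cite[Theorem 3.2]{Bil}), we obtain from \eqref{eq:tail} and Lemma \ref{lem:omega}
\[
\pi^2N^2\cA_{N,\omega}-\frac{\alpha\log N}\beta\overset d\longrightarrow
L:=-\frac{\log2}\beta+g_1^2+\sum_{k\geq1}\Big(\frac{2g_k^2}{k^2}-\frac{2g_kg_{k+2}}{k(k+2)}-\frac1{\beta k}\Big).
\]
The series converges in $L^2$. Indeed, after substituting $g_k=\mu_k+\sqrt{v_k}Z_k$, its constant terms are $O(k^{-2})$, and the orthogonal variables $Z_k$, $Z_k^2-1$, $Z_kZ_{k+2}$ have coefficients $O(k^{-1})$.

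\smallskip
\emph{Step 3: the constants.} It remains to write $L$ in the form \eqref{eq:main}. Its centered quadratic part is
\[
v_1(Z_1^2-1)+\sum_{k\geq1}\Big(\frac{2v_k}{k^2}(Z_k^2-1)-\frac{2\sqrt{v_kv_{k+2}}}{k(k+2)}Z_kZ_{k+2}\Big).
\]
Here $v_1=\frac1{2\beta}+\frac s4=\frac{\sigma^2}4$, $v_2=\frac1\beta+8c_4$, and $v_k=\frac k{2\beta}$ otherwise. This gives the first series in \eqref{eq:main} and the first line of \eqref{eq:a}.

The linear part contains only even indices. The coefficient of $Z_{2j}$ is
\[
\sqrt{v_{2j}}\Big(\frac{\mu_{2j}}{j^2}-\frac{\mu_{2j+2}}{2j(j+1)}-\frac{\mu_{2j-2}}{2j(j-1)}\Big)
=\kappa\Big(\frac{j+2}{4j^{3/2}(j+1)}-\frac1{4(j-1)\sqrt j}\Big)+d_j,
\]
where the fractions containing $j-1$ are omitted for $j=1$. Since $\kappa/\sqrt\beta=\kappa$, we have $d_j=0$ for $j\geq4$, and
\[
d_1=\sqrt{v_2}\Big(\frac{\sigma^2-1}2-\frac\kappa8-2c_4\Big)-\frac{3\kappa}8,\qquad
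d_2=\sqrt{\frac2\beta}\Big(2c_4-\frac s8\Big),\qquad d_3=-\frac{2c_4}{\sqrt{3\beta}}.
\]
This gives the second series in \eqref{eq:main} and the second line of \eqref{eq:a}. Finally, using $\kappa^2=\kappa$,
\begin{align*}
\E L&=-\frac{\log2}\beta+v_1+\frac s2+4c_4+\frac12\sum_{j\geq1}\Big(\frac{\mu_{2j}^2}{j^2}-\frac{\mu_{2j}\mu_{2j+2}}{j(j+1)}\Big)\\
&=\frac{1/2-\log2}\beta+\kappa\Big(\frac{\pi^2}{48}-\frac18\Big)+\frac s{16}(12+3\kappa+2s)+\Big(4-s-\frac\kappa3\Big)c_4+8c_4^2=\pi^2b_\beta.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition \ref{pro:stein}}\label{s:stein}

Let $\cH$ be the real vector space of real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices, with inner product $\tr AA'$. It has the orthonormal basis $\cB=\bigcup_{i\le j}\cB_{ij}$ built from the matrix units $E_{ij}$ as follows. We take $\cB_{ii}=\{E_{ii}\}$. For $i<j$, the set $\cB_{ij}$ consists of $(E_{ij}+E_{ji})/\sqrt2$ and, if $\beta=2$, also $\ii(E_{ij}-E_{ji})/\sqrt2$. For $A,A'\in\cH$,
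\begin{equation}\label{eq:basis}
\sum_{B\in\cB}\tr(BA)\tr(BA')=\tr AA',\qquad \sum_{B\in\cB}BAB=\frac\beta2(\tr A)I+\frac\kappa2A .
\end{equation}
The coordinates $h_B:=\tr BH$ are centered, and
\begin{equation}\label{eq:cov}
\E h_Bh_{B'}=\nu\delta_{BB'}\quad\text{for }B,B'\in\cB_{ij},\ i<j,\qquad\text{where }\nu:=\frac1{2\beta N}.
\end{equation}

Fix $k$ and $P$ as in the proposition. We view $Y_l$ and $P$ as polynomials on $\cH$, and write $\partial_B$ for the derivative in the direction $B$. Set
\[
u_{l,B}:=\tr BU_{l-1}(H),\qquad f_B:=u_{k,B}P,\qquad\text{so that}\quad \partial_BY_l=\sqrt{2\beta l}\,u_{l,B}.
\]
Let $\Theta$ be the product of $1+|Y_l(H)|$ over the factors $Y_l$ of $P$, with multiplicity. We evaluate $\sum_B(h_Bf_B-\nu\partial_Bf_B)$ algebraically, and then show that its expectation on $\Omega$ is bounded.

\subsection{The algebraic step}

\begin{lem}\label{lem:alg}
On $\Omega$,
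\[
\sum_{B\in\cB}\big(h_Bf_B-\nu\partial_Bf_B\big)=\sqrt{\frac k{2\beta}}\Big(Y_kP-\frac{\partial P}{\partial Y_k}\Big)+O(\Theta).
\]
\end{lem}

\begin{proof}
Write $U_a$ for $U_a(H)$. By \eqref{eq:basis} and \eqref{eq:cheb},
\[
\sum_Bh_Bu_{k,B}=\tr HU_{k-1}=X_k+\tr U_{k-2}.
\]
By \eqref{eq:diff}, $\partial_BU_{k-1}=2\sum_{a+b=k-2}U_aBU_b$. Hence \eqref{eq:basis} gives
\[
\nu\sum_B\partial_Bu_{k,B}=\frac1{2N}\sum_{a+b=k-2}\Big(\tr U_a\tr U_b+\frac\kappa\beta\tr U_aU_b\Big)=\tr U_{k-2}+O(1).
\]
Indeed, the two products $\tr U_a\tr U_b$ with $a=0$ or $b=0$ give $\tr U_{k-2}$. Everything else is $O(1+kN^{-1/3})$, by the definition of $\Omega$ and \eqref{eq:orth}. Finally, for $4\le l\le n$, \eqref{eq:basis} and \eqref{eq:orth} give
\[
\nu\sum_Bu_{k,B}\,\partial_BY_l=\nu\sqrt{2\beta l}\,\tr U_{k-1}U_{l-1}=\sqrt{\frac k{2\beta}}\,\delta_{kl}+O(1).
\]
The lemma follows from these three identities and the product rule.
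\end{proof}

\subsection{The derivative bounds}
Fix $i\le j$. For $t\in[0,1]$, let $H_t$ be $H$ with its entries in positions $(i,j)$ and $(j,i)$ replaced by $tH_{ij}$ and $tH_{ji}$. Thus $H_1=H$, and $H_0$ is independent of $H_{ij}$. We write $\partial^p$ for any derivative of order $p$ in directions from $\cB_{ij}$, and put $\zeta_{ij}:=|H_{ij}|+N^{-1/2}$.

\begin{lem}\label{lem:der}
There are random variables $\rho_{ij}\geq0$ such that on $\Omega$ we have $\sum_{i,j}\rho_{ij}^2\le CN$ and, for all $i\le j$, $B\in\cB_{ij}$ and $t\in[0,1]$,
\begin{align}
|f_B(H_t)|+|\partial f_B(H_t)|&\le CN^{-1/3}\Theta,\label{eq:d1}\\
|\partial^2f_B(H_t)|&\le C(\rho_{ij}+\zeta_{ij})\Theta\qquad\text{if }i<j.\label{eq:d2}
\end{align}
\end{lem}

\begin{proof}
Put $w_0:=1$ and $w_a:=5N^{-1/3}$ for $a\geq1$, so that $\sum_{a\le n}w_a\le2$. We claim that for $0\le a\le n$ and all $x,y$,
\begin{equation}\label{eq:pert}
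|U_a(H_t)_{xy}-U_a(H)_{xy}|\le8|H_{ij}|,\qquad |U_a(H_t)_{xy}|\le w_a.
\end{equation}
This is clear for $a=0$. Since $H_t-H$ has at most two nonzero entries, \eqref{eq:diff} and induction on $a$ bound the difference by $4|H_{ij}|\sum_{b+c=a-1}w_bw_c\le8|H_{ij}|$. The second inequality follows because $8|H_{ij}|=4|U_1(H)_{ij}|\le4N^{-1/3}$.

Let $4\le l\le n$ and $0\le p\le2$. By \eqref{eq:diff}, $\partial^pu_{l,B}(H_t)$ is a linear combination, with bounded coefficients, of a bounded number of sums
\begin{equation}\label{eq:conv}
\sum_{a_0+\dots+a_p=l-1-p}U_{a_0}(H_t)_{x_0y_0}\cdots U_{a_p}(H_t)_{x_py_p},\qquad x_0,y_0,\dots,x_p,y_p\in\{i,j\}.
\end{equation}
As $l-1-p\geq1$, some degree in each term is nonzero, and that degree is determined by the others. Bounding its factor by $5N^{-1/3}$ and summing over the others gives
\[
\partial^pu_{l,B}(H_t)=O(N^{-1/3}),\qquad p=0,1,2.
\]
Since $\sqrt l\le N^{1/6}$, it follows that $\partial Y_l(H_t)$ and $\partial^2Y_l(H_t)$ are $O(N^{-1/6})$. In particular $|Y_l(H_t)|\le|Y_l(H)|+1$. Thus at $H_t$ we have $|P|\le\Theta$, while $\partial P$ and $\partial^2P$ are $O(N^{-1/6}\Theta)$. The product rule now yields \eqref{eq:d1}, as well as
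\[
|\partial^2f_B(H_t)|\le C\big(|\partial^2u_{k,B}(H_t)|+N^{-1/2}\big)\Theta .
\]

Now let $i<j$ and $p=2$. The six matrix indices in \eqref{eq:conv} come from three elements of $\cB_{ij}$, each of which supplies one $i$ and one $j$. So $i$ occurs an odd number of times, and one of the three factors is off-diagonal. By \eqref{eq:pert},
\[
|\partial^2u_{k,B}(H_t)|\le C(\rho_{ij}+|H_{ij}|),\qquad \rho_{ij}:=\sum_{a+b+c=k-3}|U_a(H)_{ij}|\,w_bw_c .
\]
This proves \eqref{eq:d2}. Lastly, the triangle inequality for the Hilbert-Schmidt norm and \eqref{eq:orth} give
\[
\Big(\sum_{i,j}\rho_{ij}^2\Big)^{1/2}\le4\max_{a\le n}\big(\tr U_a(H)^2\big)^{1/2}\le C\sqrt N.\qedhere
\]
\end{proof}

\subsection{Integration by parts}

\begin{proof}[Proof of Proposition \ref{pro:stein}]
Let $B\in\cB_{ij}$. On $\Omega$, Taylor's formula at $H_0$ and Lemma \ref{lem:der} give
\begin{equation}\label{eq:taylor}
h_Bf_B(H)-\nu\partial_Bf_B(H)=h_Bf_B(H_0)+\sum_{B'\in\cB_{ij}}(h_Bh_{B'}-\nu\delta_{BB'})\,\partial_{B'}f_B(H_0)
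+O\big(\zeta_{ij}^3(\rho_{ij}+\zeta_{ij})\Theta\big)
\end{equation}
if $i<j$, and
\begin{equation}\label{eq:taylordiag}
h_Bf_B(H)-\nu\partial_Bf_B(H)=h_Bf_B(H_0)+O(\zeta_{ii}^2\Theta)
\end{equation}
if $i=j$.

By \eqref{eq:cov}, each explicit term on the right has the form $\xi\psi$, where $\xi$ is a centered function of $H_{ij}$ with $\|\xi\|_2\le C$, and $\psi$ is a function of $H_0$. On $\Omega$ we have $|Y_l|\le|X_l|\le N^{1/3}$ for $4\le l\le n$, by \eqref{eq:cheb}. Hence $\Theta\le8N$ there, and $|\psi|\le N$ by \eqref{eq:d1}. The bounded variable $\tilde\psi:=\psi\one(|\psi|\le N)$ is independent of $\xi$, so $\E[\xi\tilde\psi]=0$ and
\[
|\E_\Omega[\xi\psi]|=|\E[\xi\tilde\psi\one_{\Omega^c}]|\le CN\,\mathbb P(\Omega^c)^{1/2}.
\]
There are $O(N^2)$ such terms, so by Lemma \ref{lem:omega} they contribute $o(1)$ in total.

By Cauchy-Schwarz and $\sum\rho_{ij}^2\le CN$, the remainders in \eqref{eq:taylor} and \eqref{eq:taylordiag} add up to $O(R\Theta)$, where
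\[
R:=\Big(N\sum_{i<j}\zeta_{ij}^6\Big)^{1/2}+\sum_{i<j}\zeta_{ij}^4+\sum_i\zeta_{ii}^2 .
\]
The moment assumption and Minkowski's inequality give $\|R\|_4\le C$. Let
\[
\Lambda:=1+\max_{4\le l\le n}\|Y_l\one_\Omega\|_4<\infty.
\]
By H\"older's inequality, $\E_\Omega[R\Theta]\le C\Lambda^3$. Taking $\E_\Omega$ in Lemma \ref{lem:alg}, we therefore obtain
\begin{equation}\label{eq:steinL}
\E_\Omega[Y_kP]=\E_\Omega\Big[\frac{\partial P}{\partial Y_k}\Big]+O(k^{-1/2}\Lambda^3).
\end{equation}
Choose $P=Y_k^3$ and maximize over $k$. This gives $(\Lambda-1)^4\le C\Lambda^3$, so $\Lambda=O(1)$. That is the first claim, and \eqref{eq:steinL} now gives the second.
\end{proof}

\section{Further discussion}\label{s:disc}

\noindent$\bullet$ {\it The role of the moments.}
Section \ref{s:stein} uses the exact off-diagonal second moments \eqref{eq:cov}, and only upper bounds on the diagonal variance and the higher moments. The values of $\sigma$ and $c_4$ enter through Theorem \ref{thm:by} alone. The moment asymptotics of \cite[Propositions 3.1 and 3.2]{BH} are finer than Proposition \ref{pro:stein}, since their errors gain a power of $N$. The limit law does not require this gain, because the error $k^{-1/2}$ is already summable against the weights in \eqref{eq:tail}.

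\smallskip
\noindent$\bullet$ {\it The exponent $1/3$.}
We summed the bound $\sqrt{n/N}$ on the entries of $U_a(H)$ over $a\le n$, and we needed the spectrum to lie within $O(n^{-2})$ of $[-1,1]$. Both steps require $n\ll N^{1/3}$. The argument therefore does not reach the unsmoothed CvM statistic, whose limit law is conjectured in \cite[Section 6]{BH}.

\end{document}
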